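# Soft pions in the chiral limit: from collisionless to hydrodynamic propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the retarded self-energy of soft pions in massless $SU(N)$ chiral perturbation theory at leading order, for any ratio of their frequency and momentum to the collision rate. The gain terms of the Boltzmann equation drop out by causality. The damping rate and the dispersion curve then follow by quadrature from the width and energy of hard pions, across the whole crossover between the collisionless and hydrodynamic regimes. The hydrodynamic limit corrects the known axial diffusion coefficient $D_A$, and it is approached non-analytically, $\Gamma_q=D_Aq^2-Bq^{5/2}$. For two flavors we express $B$ through the pion stiffness, the pion velocity and $D_A$ at any temperature in the broken phase.

## I. Introduction

With massless quarks, the pions of low-temperature QCD are gapless and belong among the hydrodynamic variables. The resulting non-Abelian superfluid [1–3] damps a pion wave of momentum $q$ at the rate $\Gamma_q\simeq D_Aq^2$. Chiral perturbation theory ($\chi$PT) allows this rate to be computed microscopically. The problem has two scales: the temperature $T$ and the collision rate of thermal pions, $\gamma\sim T^5/F^4$.

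For $q\gg\gamma$ the two-loop self-energy is sufficient [4,5]. Smilga found that it behaves as $\Gamma_q\propto q^2\log(T/q)$ for $q\ll T$, and argued that $\gamma$ replaces $q$ in the logarithm in the hydrodynamic regime [6]. Torres-Rincon and Teaney [7] carried out the resummation at $q\to0$ with a light-cone sum rule due to Caron-Huot [8]. For two flavors they obtained

$$
D_A=\frac{T^3}{9\pi F^4}\log\frac{1.41\,T}{\bar\gamma},\qquad D_m=\frac{T^3}{12\pi F^4}\log\frac{0.86\,T}{\bar\gamma}.\tag{1}
$$

Here $\bar\gamma$ is the mean collision rate, and $D_mm^2$ is the damping rate at rest of a pion with mass $m\ll\gamma$. These two limits are the ones covered in the recent review [9]. Analogous asymptotic regimes are known for antiferromagnets [10]. We know of no calculation for $q\sim\gamma$, or of the leading correction to the $q^2$ law.

At $q\sim\gamma$ one expects to need the solution of the Boltzmann equation at finite frequency and wave number. We show that this is unnecessary in the chiral limit. The correlator of a classical massless field vanishes inside the light cone, while particles that have scattered stay inside it. Their product therefore lives on the cone itself, where only unscattered particles contribute. This is a position-space form of the causality argument of Refs. [7,8], and in this form it applies at any soft external momentum and to both the real and imaginary parts.

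The same argument exposes a long-time tail. In ordinary fluids, two-mode coupling gives a $q^{5/2}$ correction to sound damping [11,12]. Pions have no cubic self-coupling, and we find that the same power arises at two loops, from three collinear pions.

Sections II and III set up the self-energy and identify the diagrams to be summed. Section IV evaluates them and compares the result with Eq. (1). Section V derives the tail, and Sect. VI concludes. We work with the usual power counting of thermal field theory and fluctuating hydrodynamics. All numerical integrals that we quote are taken from Ref. [7].

## II. The pion self-energy and the axial current

We use the metric $(-+++)$ and write $Q=(\omega,\mathbf q)$. The retarded propagator is proportional to $1/(-\omega^2+q^2-\Sigma^R)$, and its pole is at $\omega=E_q-i\Gamma_q/2$. As in Ref. [7], $D_A=\lim_{q\to0}\Gamma_q/q^2$ at zero mass. The limiting velocity is $v_0^2=f^2/\chi_A$, where $f^2$ is the stiffness and $\chi_A$ the axial susceptibility.

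Take $\mathcal L=-\frac{F^2}{4}{\rm Tr}\,\partial_\mu U\partial^\mu U^\dagger$ with $U=\exp(2i\pi^at^a/F)$. The field equation is the conservation of the axial current,

$$
\partial^2\pi^a=-\partial_\mu j^{\mu a},\qquad j^{\mu a}=\frac{2}{3F^2}f^{abc}f^{cde}\pi^b\pi^d\partial^\mu\pi^e+\dots\tag{2}
$$

Hence $\Sigma^R=Q_\mu Q_\nu\Pi_R^{\mu\nu}$ up to contact terms, where $\Pi_R$ is the one-pion irreducible retarded correlator of $j$. This form keeps the Adler zero explicit during the resummation.

It is convenient to shift all Wightman functions by half the thermal period,

$$
\delta^{ab}\,\Pi^{\mu\nu}(t,\mathbf x)=\langle j^{\mu a}(t-i/2T,\mathbf x)\,j^{\nu b}(0)\rangle_{\rm irr}.
$$

The KMS condition gives ${\rm Im}\,\Pi_R=\sinh(\omega/2T)\,\Pi(Q)$. For $Q\ll T$ the spectral representation then yields

$$
\Sigma^R(Q)=\frac{i\omega}{T}\int_0^\infty dt\int d^3x\;e^{i\omega t-i\mathbf q\cdot\mathbf x}\,Q_\mu Q_\nu\Pi^{\mu\nu}(t,\mathbf x).\tag{3}
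$$

We have omitted the static and contact terms. At this order they are real and quadratic in $Q$, so they only fix the residue and $v_0=1+O(T^4/F^4)$.

## III. $\chi$PT at finite temperature and the relevant scales

### A. Hard pions

Let $\gamma_p$ be the two-loop width of a pion, and let $\epsilon_p=E_p-v_0p$. Both are of order $\gamma$ at $p\sim T$. Both are independent of the low-energy constants and come from the sunset diagram [5,7]. With $n_p$ the Bose function, define

$$
\langle X\rangle=\frac{3}{\pi^2T^3}\int_0^\infty dp\,p^2n_p(1+n_p)X_p,\qquad\langle1\rangle=1.\tag{4}
$$

For a collinear splitting $k+k'\to k,k'$, define

$$
\begin{aligned}
d\mu&=\frac{3\,dk\,dk'}{\pi^3T^4}\,(k^2+kk'+k'^2)\,n_{k+k'}(1+n_k)(1+n_{k'}),\\
\delta E&=\epsilon_{k+k'}-\epsilon_k-\epsilon_{k'},\qquad \gamma_\Sigma=\gamma_k+\gamma_{k'}+\gamma_{k+k'}.
\end{aligned}\tag{5}
$$

For $N=2$, Ref. [7] found

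$$
\bar\gamma=2.33\,\frac{T^5}{27F^4},\qquad\Big\langle\log\frac{\gamma_p}{\bar\gamma}\Big\rangle\simeq-0.78,\qquad\int d\mu\,\arctan\frac{2\delta E}{\gamma_\Sigma}\simeq0.285.\tag{6}
$$

The second number is twice the $-0.39$ of their Sect. IV B. The third is the mean of the values $0.34$ and $0.23$ in their Appendix B.

The massless sunset diagram is exactly proportional to $N^2$ (Appendix A). Thus $\gamma_p$, $\epsilon_p$ and $\bar\gamma$ scale as $N^2/4$, and the last two numbers in Eq. (6) hold for every $N$.

The shifted pion propagator with its self-energy insertions summed is

$$
\Delta(t,r)=\frac{1}{4\pi^2r}\int_0^\infty dp\,\frac{\sin pr\,\cos E_pt}{\sinh(p/2T)}\,e^{-\gamma_p|t|/2}.\tag{7}
$$

For free pions this equals

$$
\Delta_0=\frac{T}{8\pi r}\big[\tanh\pi T(r+t)+\tanh\pi T(r-t)\big].\tag{8}
$$

On scales much longer than $1/T$ it becomes $\frac{T}{4\pi r}\theta(r-|t|)$.

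### B. Diagrams that must be summed

Corrections to the sunset diagram cost powers of $T^2/F^2$. They matter only if they are enhanced by nearly on-shell propagation over a time $1/\gamma$. A single particle–hole pair cannot couple to $Q\cdot j$, because no pseudoscalar can be built from $Q$, the fluid velocity and one particle momentum. The relevant intermediate states therefore contain three pions.

Self-energy insertions on the three lines are of order $\gamma t$, and they are summed by Eq. (7).

A collision rung between two of the lines is also of order $\gamma t$, provided that the state stays nearly on shell. The third line is a spectator, and its momentum $k$ fixes an axis. Energy conservation restricts the pair to angles $k(1-\cos\theta)\lesssim\gamma$ about that axis. Pion scattering has no forward peak, so the rung is reduced by the solid angle $\gamma/k$. For $Q\gg\gamma$ the allowed angle grows and the available time shrinks, with the same net factor.

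Rungs thus survive only when the spectator is soft, $k\sim\gamma$. The other two lines are then a hard particle–hole pair. Its ladder diagrams are summed by the linearized Boltzmann equation [13].

A single quartic vertex between two lines is not enhanced. For a collinear pair its amplitude vanishes with the invariant mass. For a particle–hole pair the Bose factors cancel down to the order of the soft momentum, leaving a correction of relative size $T^2/F^2$.

The leading-order correlator is therefore

$$
\Pi^{\mu\nu}=\frac{2N^2}{F^4}\,\Delta\,\partial^\mu\Delta\,\partial^\nu\Delta+\frac{N}{F^4}\,\Delta\,G^{\mu\nu}_{\rm gain}.\tag{9}
$$

The coefficients are derived in Appendix A. Here $G_{\rm gain}$ is the part of the isovector current correlator that contains at least one rung.

## IV. The self-energy at arbitrary soft momentum

We split the time integral in Eq. (3) at a time $t_0$ with $1/T\ll t_0\ll1/\gamma,\,1/Q$. We also abbreviate

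$$
\kappa=\frac{N^2T^3}{48\pi F^4}.\tag{10}
$$

### A. Dressed lines at long times

Let $t>t_0$ and $z=r-v_0t$. Write the product of sine and cosine in Eq. (7) as a sum of two sines. The term with phase $pr+E_pt$ is dominated by $p\sim1/t$ and integrates to $\pi T$. Near the front this leaves

$$
\Delta=\frac{T}{8\pi t}(1+\phi),\qquad\phi(z,t)=\frac1{\pi T}\int_0^\infty dp\,\frac{\sin(pz-\epsilon_pt)}{\sinh(p/2T)}\,e^{-\gamma_pt/2}.\tag{11}
$$

The function $\phi$ rises from $-1$ to $1$ across the front, whose width is of order $1/T$ for $t\lesssim1/\gamma$.

The derivatives in Eq. (9) localize the integrand on this front. The region outside it gives $\int d^3x\,T^3/r^5\sim T^3/t^2$, which is smaller by a factor $1/Tt$. On the front, in the direction $\mathbf n=\mathbf x/r$,

$$
Q^\mu\partial_\mu\to-a\,\partial_z,\qquad e^{i\omega t-i\mathbf q\cdot\mathbf x}\to e^{iat},\qquad a\equiv\omega-v_0\,\mathbf q\cdot\mathbf n .
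$$

The first term of Eq. (9) then gives

$$
\int d^3x\,e^{i\omega t-i\mathbf q\cdot\mathbf x}\,Q_\mu Q_\nu\Pi^{\mu\nu}=T\kappa\,\frac{W(t)}{t}\int\frac{d\Omega_{\mathbf n}}{4\pi}\,a^2e^{iat},\tag{12}
$$

$$
W(t)=\frac{3}{4\pi T}\int dz\,(1+\phi)(\partial_z\phi)^2.\tag{13}
$$

The $z$ integral is done in Appendix B, with the result

$$
W(t)=\big\langle e^{-\gamma_pt}\big\rangle+\int d\mu\;e^{-\gamma_\Sigma t/2}\sin(\delta E\,t).\tag{14}
$$

The first term is the probability that a carrier of isospin has not yet scattered. The second describes the dephasing of three collinear pions. Note that $W(0)=1$.

### B. The gain terms

Write the linearized collision operator in the isovector channel as $\gamma_p-\mathcal K$, with $\mathcal K$ the gain kernel. For $t>0$ and $v^\mu=(1,\hat{\mathbf p})$, the current correlator is

$$
G^{\mu\nu}=N\int\frac{d^3p}{(2\pi)^3}\,n_p(1+n_p)\,v^\mu\,e^{-t(\hat{\mathbf p}\cdot\nabla+\gamma_p-\mathcal K)}\,v^\nu\delta^3(\mathbf x).\tag{15}
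$$

The term of zeroth order in $\mathcal K$ is already contained in Sect. IV A. The remaining terms form $G_{\rm gain}$. They are sums over broken lightlike paths, so they vanish for $r>t$. We now show that they also have negligible weight close to the cone.

Suppose that a path ends at $r>t-w$. Let its first two segments have durations $t_1,t_2$ and relative angle $\theta$. By the triangle inequality, their net displacement $r_{12}$ exceeds $t_1+t_2-w$. Since $(t_1+t_2)^2-r_{12}^2=2t_1t_2(1-\cos\theta)$, it follows that

$$
1-\cos\theta\le w\left(\frac1{t_1}+\frac1{t_2}\right).\tag{16}
$$

The pion amplitude is polynomial, so $\mathcal K$ is no more singular than $1/|\mathbf p-\mathbf p'|$. After the integral over $|\mathbf p'|$, its angular distribution is at most logarithmically singular. Integrating Eq. (16) over the collision times shows that these paths carry a fraction $O(\gamma w)$ of the weight, up to logarithms. For $t\sim1/\gamma$ the sum over further collisions converges like $\sum_n(\gamma t)^n/n!$. At later times the weight near the front is depleted.

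Deeper inside the cone, it is $\Delta$ that is small. The free profile vanishes exponentially there. The terms $\kappa p^2$ and $\kappa p^2\log p$ in $\epsilon_p$ and $\gamma_p$ leave a remainder $1+\phi=O(\kappa t/z^2)$.

Choose $w=(\gamma T)^{-1/2}$, which is long enough for kinetic theory to apply. Relative to Eq. (12), the layer of thickness $w$ contributes $O(\sqrt{\gamma/T})=O(T^2/F^2)$. The interior contributes $O(\gamma/T)$.

The second term of Eq. (9) is therefore absent at leading order. The argument concerns only where this term is supported in spacetime, so it holds for every soft $Q$.

### C. Short times

For $t<t_0$ we may use $\Delta_0$ and drop the phase in Eq. (3). We then need the constant tensor $S^{\mu\nu}=\int_0^{t_0}dt\int d^3x\,\Pi^{\mu\nu}$.

Because $\partial^2\Delta_0=0$, the trace of the integrand is a total derivative:

$$
\Delta_0\,\partial_\mu\Delta_0\,\partial^\mu\Delta_0=\tfrac16\,\partial^2\Delta_0^3 .
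$$

Its surface term is $O(T^3/t_0)$, which is negligible compared with $T^4$. Thus $S^{\mu\nu}$ is traceless, and rotational invariance gives

$$
Q_\mu Q_\nu S^{\mu\nu}=\big(\omega^2+\tfrac13q^2\big)S^{00}=S^{00}\int\frac{d\Omega_{\mathbf n}}{4\pi}\,a^2.\tag{17}
$$

This is the same angular structure as in Eq. (12). The remaining component is computed in Appendix C:

$$
S^{00}=T\kappa\log\frac{t_0}{t_*},\qquad t_*=\frac{e^{-\gamma_E-c_0}}{2T},\qquad c_0=1-\frac{15\zeta(3)}{2\pi^2}\simeq0.0865.\tag{18}
$$

### D. Final results

When the two time ranges are added, $t_0$ cancels and

$$
\boxed{\;\Sigma^R(\omega,\mathbf q)=i\omega\kappa\int\frac{d\Omega_{\mathbf n}}{4\pi}\,a^2L(a),\qquad L(a)=\int_{t_*}^\infty\frac{dt}{t}\,W(t)\,e^{iat}.\;}\tag{19}
$$

The time integral is elementary:

$$
\boxed{\;L(a)=c_0+\Big\langle\log\frac{2T}{\gamma_p-ia}\Big\rangle+\int d\mu\,\arctan\frac{\delta E}{\gamma_\Sigma/2-ia}.\;}\tag{20}
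$$

These equations hold on and off shell for all $|\omega|,q\ll T$. The relative corrections are $O(T^2/F^2)$ and $O(Q/T)$, up to logarithms.

On shell, $a=2qu$ with $0\le u\le1$, and the angular integral can also be done. For ${\rm Re}\,\lambda>0$ and $s=2iq/\lambda$, define

$$
h_q(\lambda)=3\int_0^1du\,u^2\log\frac{\lambda-2iqu}{2T}=\log\frac{\lambda}{2T}+\Big(1-\frac1{s^3}\Big)\log(1-s)-\frac13-\frac1{2s}-\frac1{s^2}.
$$

The damping rate and the dispersion curve are then

$$
\Gamma_q=\tfrac43\kappa q^2\,{\rm Re}\,\mathcal F(q),\qquad E_q=v_0q+\tfrac23\kappa q^2\,{\rm Im}\,\mathcal F(q),\tag{21}
$$

$$
\mathcal F(q)=c_0-\big\langle h_q(\gamma_p)\big\rangle+\frac1{2i}\int d\mu\,\Big[h_q\big(\tfrac12\gamma_\Sigma+i\delta E\big)-h_q\big(\tfrac12\gamma_\Sigma-i\delta E\big)\Big].\tag{22}
$$

By Sect. III A, the difference $\mathcal F-\log(T/\bar\gamma)$ is a function of $q/\bar\gamma$ alone, and it is the same function for all $N$. Ref. [7] had left the $N$ dependence of the constant under the logarithm open.

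### E. Limits and comparison with earlier work

For $\gamma\ll q\ll T$ we have $h_q\to\log(q/T)-\frac13-\frac{i\pi}2$, so that

$$
\Gamma_q=\frac{N^2T^3q^2}{36\pi F^4}\Big[\log\frac Tq+\frac43-\frac{15\zeta(3)}{2\pi^2}\Big],\qquad E_q=v_0q+\frac{N^2T^3q^2}{144F^4}.\tag{23}
$$

The logarithm is Smilga's. The bracket equals $\log(1.52\,T/q)$, close to the $\log(1.56\,T/q)$ extracted from numerical two-loop data in Ref. [7].

For $q\to0$, Eqs. (6) and (20) give

$$
D_A=\tfrac43\kappa L(0),\qquad L(0)\simeq\log\frac{6.3\,T}{\bar\gamma}.\tag{24}
$$

The constant differs from that of Eq. (1) by a factor $e^{3/2}$. Tracing this difference gives an independent check of Eq. (19). In our notation the result of Ref. [7] reads

$$
\frac{{\rm Im}\,\Sigma^R}{\omega}\bigg|_{[7]}=\kappa\Big[\big(\omega^2+\tfrac13q^2\big)L(0)-2\omega^2\Big].\tag{25}
$$

It was derived with $Q=0$ inside the loop, so the current correlator was sampled only at lightlike momenta $K$. This omits the isospin diffusion peak, which is reached when $K\sim Q$.

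On the time scale $1/Q$ that peak is $G^{00}=2\pi\delta(k^0)\,T\chi_I$, with $\chi_I=NT^2/6$. It scatters the pion elastically, a mechanism familiar from antiferromagnets [14]. Its contribution to ${\rm Im}\,\Sigma^R/\omega$ is

$$
\frac{N\omega^2\chi_I}{2F^4}\int\frac{d^3k}{(2\pi)^3}\,\frac{T}{k^2}\,\pi\delta(\omega-k)=2\kappa\omega^2.\tag{26}
$$

The sum of Eqs. (25) and (26) is exactly the small-$Q$ limit of Eq. (19). For a massive pion at rest the elastic phase space closes, so the value of $D_m$ in Eq. (1) is unaffected.

## V. The long-time tail

At $t\gg1/\gamma$, only pions with $\gamma_pt\lesssim1$ survive in Eq. (14). Eventually these are themselves hydrodynamic, and the late-time behavior of $W$ no longer depends on $\chi$PT. We therefore consider two flavors at any $0<T<T_c$. We assume that $v_0$ differs from the speed of sound $c_s$.

### A. The three-pion contribution

Write $U=e^{2i\varphi}$. In the frame of the local condensate, the ideal currents depend only on covariant gradients of $\varphi$, the normal isovector density $n_V$, the temperature and the flow velocity [1,3]. Rotating back to a fixed frame gives

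$$
J_A^\mu=f^2\tilde\partial^\mu\varphi-\tfrac23f^2\big[\varphi,[\varphi,\tilde\partial^\mu\varphi]\big]+\dots,\qquad\tilde\partial^\mu=(-v_0^{-2}\partial_t,\nabla).\tag{27}
$$

The cubic coefficient is fixed by symmetry, since any additional covariant cubic term has three derivatives. The two-pion isovector current $[\varphi,\tilde\partial^\mu\varphi]$ is conserved on its own by the ideal wave equation, so it does not source $n_V$.

In units with $v_0=1$, Eq. (27) is Eq. (2) with $F\to f$. The propagator is the classical limit of Eq. (7) with $\gamma_p=D_Ap^2$. Here $D_A$ is the exact coefficient, which includes the elastic scattering discussed above. Equations (11) and (13) become

$$
\phi={\rm erf}\frac{z}{\sqrt{2D_At}},\qquad W(t)=\frac{3}{2\pi^{3/2}\,T\sqrt{D_At}}.\tag{28}
$$

The cubic term in Eq. (13) has dropped out because $\phi$ is odd. The kernel $W/t$ thus has a $t^{-3/2}$ tail.

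Using $\int_0^\infty dt\,t^{-3/2}(e^{iat}-1)=-2\sqrt{-i\pi a}$, we find

$$
\kappa\,[L(a)-L(0)]=-\frac{N^2T^2}{16\pi^2f^4}\sqrt{\frac{-ia}{D_A}}.\tag{29}
$$

On shell, the angular average of $a^{5/2}$ is $\frac{8\sqrt2}{7}q^{5/2}$. Setting $N=2$ and restoring $v_0$ gives

$$
\boxed{\;\omega=v_0q-\frac i2D_Aq^2+\frac{1+i}{2}\,Bq^{5/2}+O(q^{11/4}),\qquad B=\frac{2T^2}{7\pi^2f^4}\sqrt{\frac{v_0^3}{D_A}}.\;}\tag{30}
$$

### B. Other contributions

We must check that no other term in $\int d^3x\,\Pi$ decays as slowly as $t^{-3/2}$. We count powers in position space, in the manner of Ref. [15]. The front has width $w\sim\sqrt{D_At}$, and the pions on it have momenta $p\sim1/w$. By G-parity, every term in $J_A$ contains an odd number of pion fields.

1. *One undifferentiated pion.* This occurs only through the rotation of the isovector current, as in $[\varphi,n_V]$. The diffusive correlator of $n_V$ has fixed total weight and sits at $r\sim\sqrt t$. There the leading form of $\Delta$ vanishes. Its corrections are of relative order $Tp/f^2$ with $p\sim1/t$, which gives $O(t^{-2})$.

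2. *A pion gradient times a thermal or flow fluctuation.* Away from the pion front, $\partial\partial\Delta=O(t^{-3})$. On the front, $\partial\partial\Delta\sim1/(tw^2)$ in a volume $t^2w$, while the normal correlators are $O(t^{-3})$ because $v_0\ne c_s$. These terms are at most $O(t^{-5/2})$.

3. *Three pions away from the front.* These give $O(t^{-2})$, as in Sect. IV A.

4. *Rungs.* By Eq. (16), these are reduced by $D_Ap^2w\sim t^{-1/2}$, up to logarithms. The same estimate applies to the isospin that the damped pions deposit in $n_V$. The quartic vertex is reduced by at least $Tp/f^2\sim t^{-1/2}$.

5. *Additional gradients or fields.* Each costs at least a factor $t^{-1/2}$.

All of these affect the pole at order $q^3$ or higher, up to logarithms. The largest correction to Eq. (30) comes from inserting its own $p^{5/2}$ terms into Eq. (14). This changes $W$ by a relative amount $Bp^{5/2}t\sim t^{-1/4}$, which is the stated $O(q^{11/4})$.

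In $\chi$PT, Eq. (30) requires $\sqrt{q/D_A}\ll\gamma$. For larger momenta, Eq. (22) takes over. That equation also contains the tail if $\gamma_p$ and $\epsilon_p$ at $p\lesssim\gamma$ are taken from Eq. (21). This replacement changes $L$ only by $O(\gamma/T)$.

## VI. Conclusions and Outlook

We have obtained the leading-order self-energy of a massless pion at all frequencies and momenta below $T$, Eqs. (19) and (20). It is governed by one memory function $W(t)$, which describes the decay of a pion front along the light cone. The damping rate and dispersion curve in Eq. (21) join the collisionless and hydrodynamic regimes for any number of flavors, with no Boltzmann equation left to solve. Their small-momentum limit is

$$
D_A=\frac{N^2T^3}{36\pi F^4}\log\frac{6.3\,T}{\bar\gamma}.
$$

The gradient expansion fails at the next order, where

$$
\Gamma_q=D_Aq^2-Bq^{5/2},\qquad E_q=v_0q+\tfrac12Bq^{5/2}.
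$$

The coefficient $B$ in Eq. (30) involves no new parameter and does not require low temperature. For the breaking pattern $O(n)\to O(n-1)$ it is multiplied by $(n-2)/2$, as shown in Appendix A. The case $n=3$ is the isotropic antiferromagnet. The prediction can be tested in broken-phase simulations of Model G [16]. It also constrains the momentum dependence of the kinetic coefficients, which a recent functional renormalization study treats as constants [17].

We have not evaluated the curve (22) numerically. We have also not treated masses $m\sim\gamma$. A massive classical correlator does not vanish inside the light cone, so the gain terms return in that case.

## Appendix A: The three-pion vertex

Apart from a phase, the vertex of $j^\mu$ is

$$
V^\mu=\frac2{3F^2}\big[c_1(P_3-P_2)^\mu+c_2(P_1-P_3)^\mu+c_3(P_2-P_1)^\mu\big].
$$

Here $c_1=f^{aa_1c}f^{ca_2a_3}$, and $c_2,c_3$ are its cyclic images. Summing over the internal flavors gives $c_i\cdot c_i=N^2$. The Jacobi identity $c_1+c_2+c_3=0$ then gives $c_i\cdot c_j=-N^2/2$ for $i\neq j$. Hence

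$$
V^\mu V^\nu=\frac{2N^2}{3F^4}\sum_{i<j}(P_i-P_j)^\mu(P_i-P_j)^\nu .
$$

Contracting with an on-shell $Q$ reproduces the squared amplitude $N^2(s^2+t^2+u^2)/2F^4$.

With the symmetry factor $1/3!$, the sunset diagram in position space is

$$
\frac{2N^2}{3F^4}\Delta\big(\partial^\mu\Delta\,\partial^\nu\Delta-\Delta\,\partial^\mu\partial^\nu\Delta\big)=\frac{2N^2}{F^4}\Delta\,\partial^\mu\Delta\,\partial^\nu\Delta-\frac{2N^2}{9F^4}\partial^\mu\partial^\nu\Delta^3 .
$$

The last term contributes $(Q^2)^2$ times the Fourier transform of $\Delta^3$, which is of order $T^3/Q$. It vanishes on shell and is otherwise of relative order $Q/T$.

When $P_1$ is soft, $P_2\simeq-P_3$ and $V\to c_1(P_3-P_2)/F^2$. This is the vertex of $f^{abc}\pi^bJ_V^{c}/F^2$, where $J_V^{c\mu}=f^{cde}\pi^d\partial^\mu\pi^e$ is the hard isovector current. Its correlator is $N\Delta\,G^{\mu\nu}/F^4$, as used in Eq. (9).

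For $O(n)\to O(n-1)$ one has $c_1=\delta^{aa_2}\delta^{a_1a_3}-\delta^{aa_3}\delta^{a_1a_2}$. The same algebra applies with $N^2\to2(n-2)$.

## Appendix B: The integral across the front

Write $\phi=\int_0^\infty dp\,w_p\sin\theta_p$, with

$$
\theta_p=pz-\epsilon_pt,\qquad w_p=\frac{e^{-\gamma_pt/2}}{\pi T\sinh(p/2T)} .
$$

Parseval's theorem gives

$$
\int dz\,(\partial_z\phi)^2=\pi\int_0^\infty dp\,p^2w_p^2=\frac{4\pi T}3\big\langle e^{-\gamma_pt}\big\rangle .
$$

In the cubic term, expand $\sin\theta_1\cos\theta_2\cos\theta_3$ into four sines, each with coefficient $1/4$. The $z$ integral sets one momentum equal to the sum of the other two.

The phases $\theta_1+\theta_2-\theta_3$ and $\theta_1-\theta_2+\theta_3$ reduce to $\delta E\,t$. Together they carry the factor $(k+k')^2$ after symmetrization. The phase $\theta_1-\theta_2-\theta_3$ reduces to $-\delta E\,t$ and carries $kk'$. The fourth phase does not contribute. Thus

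$$
\int dz\,\phi\,(\partial_z\phi)^2=\frac\pi2\int dk\,dk'\,(k^2+kk'+k'^2)\,w_kw_{k'}w_{k+k'}\sin(\delta E\,t).
$$

The product of the three factors $1/\sinh$ equals $8n_{k+k'}(1+n_k)(1+n_{k'})$. Equation (14) follows.

## Appendix C: The short-time constant

In the free theory, consider

$$
I(\eta)=\int_0^\infty dt\int d^3x\,e^{-\eta r}\,\Pi^{00},\qquad\eta\ll1/t_0 .
$$

At late times the integrand lies on $r=t$ and has $W=1$. Defining $t_*$ by the first relation in Eq. (18), we obtain

$$
I(\eta)=-T\kappa\log\big(e^{\gamma_E}\eta\,t_*\big).\tag{C1}
$$

Alternatively, insert the free form of Eq. (7) and integrate over time first. As in Appendix B, one momentum becomes the sum of the other two. The radial integral is

$$
\int_0^\infty\frac{dr}r\,e^{-\eta r}\sin kr\,\sin k'r\,\sin(k+k')r=\frac14\Big[\arctan\frac{2k}\eta+\arctan\frac{2k'}\eta-\arctan\frac{2(k+k')}\eta\Big].
$$

This tends to $\pi/8$ for $k,k'\gg\eta$. At the logarithmic endpoints it is equivalent to a sharp cutoff at $\eta/2$, because $\int_0^\Lambda\frac{dk}k\,\frac2\pi\arctan\frac{2k}{\eta}\to\log\frac{2\Lambda}{\eta}$. Therefore

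$$
I(\eta)=T\kappa\,\frac\pi2\int_{k,k'>\eta/2}d\mu.\tag{C2}
$$

Set $T=1$ and $p=k+k'$, and write $k^2+kk'+k'^2=p^2-kk'$.

For the $p^2$ term, use $(1+n_k)(1+n_{k'})=(1+n_p)(1+n_k+n_{k'})$ and integrate over $k$ at fixed $p$. Its contribution to $\frac\pi2\int d\mu$ is

$$
\Big\langle\log\frac{4\sinh(p/2)}{\eta}\Big\rangle=\log\frac2\eta+\frac3{\pi^2}\Big[3\zeta(3)-2\sum_{i,j\ge1}\frac{j}{i(i+j)^3}\Big]=\log\frac2\eta+1-\frac{3\zeta(3)}{\pi^2}.
$$

Here the double sum equals $\zeta(2,1)-\zeta(2)+\zeta(3)$, and we used Euler's relation $\zeta(2,1)=\zeta(3)$.

For the $kk'$ term, expanding the Bose functions gives

$$
-\frac3{2\pi^2}\sum_{j\ge1}\Big(\sum_{i\ge j}\frac1{i^2}\Big)^2=-\frac{3}{2\pi^2}\big[\zeta(3)+2\zeta(2,1)\big]=-\frac{9\zeta(3)}{2\pi^2}.
$$

Adding the two terms gives $I(\eta)=T\kappa\,[\log(2T/\eta)+c_0]$. Comparison with Eq. (C1) establishes Eq. (18). The value of $c_0$ agrees with the mean of the numerical constants $0.63$ and $-0.46$ in Appendix B of Ref. [7].
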